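\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\ms}{\operatorname{MS}}

\title{A Short Proof of the Lower Bound for Linear Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear hashing sends a key $x$ to the bucket $((ax+b)\bmod p)\bmod m$. Zamir, and independently Bakshi, Conway, Koml\'os, Kuszmaul and Westover, recently showed that with $m=\Theta(n)$ buckets its maximum load on $n$ keys can be $n^{\Omega(1/\log\log n)}$. One proof passes through a density Kakeya problem and the other through hashing over the reals.

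We give a direct proof of about a page. As in the construction of Green and Ruzsa behind both earlier proofs, the keys come from squares modulo a product of small primes. A heavy bucket is found with one use of the pigeonhole principle and the formula for $(d+j)^2$. The proof gives Zamir's constant $(\log 2)/3$ in the exponent for the same range of $p$ and $m$, holds for every pair $(a,b)$, and also applies to multiply-shift hashing.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a number of buckets $m<p$. The \emph{linear hashing} family of Carter and Wegman~\cite{CW} consists of the functions
\[
        h_{a,b}(x)=((ax+b)\bmod p)\bmod m,\qquad a,b\in\F_p .
\]
When $n$ keys are hashed into $m=\Theta(n)$ buckets, the number of keys in the fullest bucket is called the \emph{maximum load}. Its expectation is $\Theta(\log n/\log\log n)$ for a fully random function. For linear hashing with uniform $a$ and $b$, counting collisions bounds it by $O(\sqrt n)$, and Knudsen~\cite{Knudsen} lowered this to $\tilde O(n^{1/3})$.

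Whether linear hashing matches a fully random function was open until Zamir~\cite{Zamir} and Bakshi et al.~\cite{BCKKW} showed that it does not. This paper gives a shorter proof of their result. We use the parameters of~\cite{Zamir} and, like~\cite{BCKKW}, obtain a bound for every function in the family.

\begin{theorem*}[Main lower bound, informal]
Let $n$ be large, let $m=\Theta(n)$, and let $p\ge n^{1+1/\log\log n}$ be prime. There are $n$ keys in $\F_p$ on which every $h_{a,b}$ has maximum load at least
\[
        \exp\left(\left(\frac{\log 2}{3}-o(1)\right)\frac{\log n}{\log\log n}\right).
\]
\end{theorem*}

The precise statement, Theorem~\ref{thm:main}, allows smaller $p$ and implies~\cite[Theorem~4.3]{Zamir}. Apart from the Chinese remainder theorem, the only outside result we use is Chebyshev's bound on the size of the $t$-th prime.

\subsection{Connection to Kakeya sets}

Both earlier proofs start from an arithmetic Kakeya set of Green and Ruzsa~\cite[Section~5]{GR}. This is a small union of progressions, one for each difference in a long interval. The proofs differ in how they get from progressions to buckets.

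Zamir defines density arithmetic Kakeya sets and shows that each difference occurring in such a set yields one bad multiplier. The available differences are then amplified by taking quotients, the distinct quotients are counted through coprime pairs, and the load is averaged over all multipliers.

Bakshi et al., who take $m=n$ and leave the constant in the exponent unspecified, have the shorter route. They remove the shift $b$, show that each remaining function is a real hash function $x\mapsto\lfloor n\{\alpha x\}\rfloor$ with its buckets renamed, apply Dirichlet's approximation argument to $\alpha$, and split the resulting progression between two buckets. Their passage to the reals also connects the problem to an earlier, weaker bound of Konyagin, Ruzsa and Schlag~\cite{KRS} on dilates of integer sets.

Our proof needs no intermediate problem, because of three changes.
\begin{itemize}
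\item We apply the pigeonhole principle directly to the two reductions, modulo $p$ and modulo $m$, that define the hash function. This replaces the amplification, counting and averaging in~\cite{Zamir}, and the passage to real hashing in~\cite{BCKKW}.
\item Our progressions run in both directions from their starting point, so we can choose a stretch that does not wrap around modulo $p$. Nothing is split between buckets, and the shift $b$ needs no separate treatment.
\item The keys are defined by a periodic condition whose period depends only on $m$. The period therefore need not be tuned to the target load, and choosing parameters amounts to checking one inequality.
\end{itemize}

Two ideas are kept from earlier work. Starting the progression of difference $d$ at $d^2$ modulo a product of small primes, and then counting squares, is due to Green and Ruzsa. Our key set is a variant of theirs, written in the form familiar from Kakeya sets over finite fields~\cite{MT,SS}. Choosing the difference by pigeonhole after the hash function is fixed, which gives a bound for every function, is due in this setting to Bakshi et al. The modular form we use is essentially the classical proof of Thue's lemma. Our contribution is the shorter argument, and we do not improve the exponent.

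\subsection{Alternative hash families}

Zamir also proves the lower bound for the multiply-shift family of Dietzfelbinger, Hagerup, Katajainen and Penttonen~\cite{DHKP}. Our proof adapts to that family in a few lines, and gives the bound for every odd multiplier. It does not apply to random linear maps over $\F_2$, which are also called linear hashing~\cite{ADMPT} and have optimal expected maximum load~\cite{JKZ}.

\paragraph{Organization.}
Section~\ref{sec:overview} describes the idea. Sections~\ref{sec:squares} and~\ref{sec:linear} contain the whole proof for linear hashing. Section~\ref{sec:ms} treats multiply-shift, and Section~\ref{sec:discussion} closes with a remark on sharpness and an open problem.

\section{Overview}
\label{sec:overview}

Suppose we want a bucket with $K$ keys. By pigeonhole, there is a step of size $O(mK)$ that changes $(ax+b)\bmod p$ by a multiple of $m$ smaller than $p/K$. From any starting point, some $K$ consecutive positions along this step then share a bucket. The step depends on $a$, so the key set needs a starting point for every possible step.

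Squares supply these starting points. If the step is $2d$ and we start at $d^2$, then after $j$ steps we are at
\[
        d^2+2jd=(d+j)^2-j^2 ,
\]
which is a square minus a small square. This stays true modulo any $Q$, so the starting point may be reduced modulo $Q$. For $Q$ slightly above $m$, all the points we visit lie in $O(K^2)$ periods, and in each period they lie in $K$ translates of the set of squares. The number of keys is thus $O(K^3)$ times the number of squares modulo $Q$. Each odd prime factor of $Q$ roughly halves the proportion of squares, and $Q$ can have about $\log n/\log\log n$ prime factors. Hence $K^3$ can be about $2^{\log n/\log\log n}$.

\section{From Linear Hashing to Squares}
\label{sec:squares}

\subsection{The hashing model}

Logarithms are natural. We write $[k]=\{0,\dots,k-1\}$, and $\langle z\rangle_k\in[k]$ for the remainder of the integer $z$ modulo $k$. Thus $h_{a,b}(x)=\langle ax+b\rangle_p\bmod m$, which is defined for all integers $x$ and depends only on $x$ modulo $p$. For a hash function $h$ and a key set $X$, let $\ML(h,X)$ be the largest number of elements of $X$ with a common value under $h$.

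\subsection{Definition of the key set}

Let $s(Q)$ be the number of residues modulo $Q$ that are squares, including those not coprime to $Q$.

\begin{definition}[Shifted squares]
For positive integers $Q$ and $K$, let
\[
   A(Q,K)=\bigl\{x\in\Z:\ |x|<2QK^2,\ \text{and $x+j^2$ is a square modulo $Q$ for some $j\in[K]$}\bigr\}.
\]
\end{definition}

The range $|x|<2QK^2$ is covered by $4K^2$ blocks of $Q$ consecutive integers. Each of the $K$ values of $j$ contributes at most $s(Q)$ elements per block, so
\begin{equation}\label{eq:size}
        |A(Q,K)|\le 4K^3s(Q).
\end{equation}

\subsection{Finding a heavy bucket}

\begin{theorem}[Every function has a heavy bucket]
\label{thm:heavy}
Let $Q\ge m\ge2$ and $K\ge1$ be integers, and let $p>mK$ be prime. For all $a,b\in\F_p$, the set $A(Q,K)$ contains $K$ integers that are distinct modulo $p$ and have the same value under $h_{a,b}$.
\end{theorem}

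\begin{proof}
For each $y\in\{0,1,\dots,mK\}$, put $z_y=\langle 2ay\rangle_p$ and give $y$ the label
\[
        \bigl(z_y\bmod m,\ \lfloor Kz_y/p\rfloor\bigr)\in[m]\times[K].
\]
Some two numbers $y<y'$ get the same label. Then $d=y'-y$ and $e=z_{y'}-z_y$ satisfy
\[
        1\le d\le mK,\qquad 2ad\equiv e\pmod p,\qquad m\mid e,\qquad K|e|<p .
\]
Define
\begin{equation}\label{eq:keys}
        x_j=\langle d^2\rangle_Q+2jd\qquad\text{for } -K<j<K .
\end{equation}
Each $x_j$ lies in $A(Q,K)$, because $x_j+j^2\equiv(d+j)^2\pmod Q$ and $|x_j|<Q+2(K-1)mK\le2QK^2$.

Let $u=\langle ax_0+b\rangle_p$. The real numbers $j$ with $0\le u+je<p$ form an interval that contains $0$ and, since $K|e|<p$, has length greater than $K$. Choose $K$ consecutive integers in this interval, one of them $0$. Each chosen $j$ has $|j|<K$, and
\[
        \langle ax_j+b\rangle_p=u+je\equiv u\pmod m .
\]
So the $K$ chosen keys share a bucket. They are distinct modulo $p$ because $p\nmid 2d$ and $K<p$.
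\end{proof}

\section{Lower Bound for Linear Hashing}
\label{sec:linear}

\subsection{A modulus with few squares}

Let $q_1<q_2<\cdots$ be the odd primes. Chebyshev's bound~\cite[Theorem~9]{HW} gives $q_t=O(t\log t)$ for $t\ge2$.

\begin{lemma}
\label{lem:modulus}
For every $m\geq 3$ there is an integer $Q\ge m$ with $s(Q)\le m\cdot2^{-(1-o(1))\log m/\log\log m}$, where $o(1)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Take $Q=q_1\cdots q_t$, with $t$ the least integer for which $Q\ge m$. Then $Q<mq_t$. Also $3^{t-1}<m$, so $t=O(\log m)$ and $q_t\le(\log m)^{1+o(1)}$. Since $q_t^{\,t}\ge m$, it follows that $t\ge(1-o(1))\log m/\log\log m$.

There are $(q_i+1)/2$ squares modulo $q_i$. By the Chinese remainder theorem and the bound $q_i\ge i$,
\[
        s(Q)=\frac{Q}{2^t}\prod_{i=1}^t\Bigl(1+\frac1{q_i}\Bigr)
        \le\frac{mq_t(t+1)}{2^t}.
\]
The factor $q_t(t+1)$ is polylogarithmic in $m$, so it is absorbed by the $o(1)$ term.
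\end{proof}

\subsection{Hashing lower bound}

\begin{theorem}[Lower bound for linear hashing]
\label{thm:main}
Let $0<c<C$ and $0<\eta<(\log2)/3$ be constants, let $n$ be sufficiently large, and put
\[
        K_0=\exp\left(\left(\frac{\log 2}{3}-\eta\right)\frac{\log n}{\log\log n}\right).
\]
If $m$ is an integer with $cn\le m\le Cn$ and $p\ge mK_0$ is prime, then some set $X\subseteq\F_p$ of $n$ keys satisfies
\[
        \ML(h_{a,b},X)\ge\lfloor K_0\rfloor\qquad\text{for all }a,b\in\F_p .
\]
In particular, the expected maximum load on $X$ is at least $\lfloor K_0\rfloor$.
\end{theorem}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:modulus}. By~\eqref{eq:size}, every positive integer $K\le K_0$ satisfies
\begin{equation}\label{eq:fits}
        |A(Q,K)|\le4K_0^3\,s(Q)\le n\exp\left((-3\eta+o(1))\frac{\log n}{\log\log n}\right)\le n .
\end{equation}
Let $K=\lfloor K_0\rfloor$. We have $p\ge mK\ge n$, and $p\ne mK$ because $p$ is prime. Reduce $A(Q,K)$ modulo $p$, add arbitrary keys until there are exactly $n$, and apply Theorem~\ref{thm:heavy}.
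\end{proof}

For each fixed $\eta$ and all large $n$ we have $n^{1+1/\log\log n}\ge CnK_0$. Since $\eta$ can be arbitrarily small, the statement in the introduction follows.

\section{Lower Bound for Multiply-Shift Hashing}
\label{sec:ms}

Let $m<N$ be powers of two, and put $B=N/m$. For odd $a\in\Z_N$, the multiply-shift function is
\[
        \ms_a(x)=\bigl\lfloor\langle ax\rangle_N/B\bigr\rfloor .
\]
Its buckets correspond to the $m$ intervals $[rB,(r+1)B)$ with $r\in[m]$. We keep the keys and change the labels. The result implies~\cite[Theorem~5.2]{Zamir}.

\begin{theorem}[Lower bound for multiply-shift]
Let $c,C,\eta,n$ and $K_0$ be as in Theorem~\ref{thm:main}. If $m$ and $N$ are powers of two with $cn\le m\le Cn$ and $N\ge mK_0$, then some set $X\subseteq\Z_N$ of $n$ keys satisfies $\ML(\ms_a,X)\ge K_0/2-1$ for every odd $a$.
\end{theorem}

\begin{proof}
Let $K$ be the largest integer below $K_0/2$, so that $N>2mK$, and take $Q$ from Lemma~\ref{lem:modulus}. By~\eqref{eq:fits}, and since $N\ge n$, the reduction of $A(Q,K)$ modulo $N$ extends to a set $X$ of exactly $n$ keys.

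Fix an odd $a$, and label each $y\in\{0,1,\dots,mK\}$ by $\lfloor K\langle2ay\rangle_N/B\rfloor\in[mK]$. Two equal labels give integers $d$ and $e$ with
\[
        1\le d\le mK,\qquad 2ad\equiv e\pmod N,\qquad K|e|<B .
\]
Here $e\ne0$, because $a$ is odd and $0<2d<N$. Define $x_j\in A(Q,K)$ by~\eqref{eq:keys}, and let $[rB,(r+1)B)$ be the interval that contains $u=\langle ax_0\rangle_N$. Since $K|e|<B$, this interval contains $u+je$ for $K$ consecutive integers $j$, one of them $0$. For these $j$ we have $\langle ax_j\rangle_N=u+je$. The corresponding $K$ keys are therefore distinct modulo $N$, and all lie in bucket $r$.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

Theorem~\ref{thm:heavy} loses no constant factor in the load, so it is sharp for small primes. With the notation of Theorem~\ref{thm:main}, suppose that $\max\{n,m\}<p\le mK_0$, and take $K=\lfloor p/m\rfloor$. Then~\eqref{eq:fits} and Theorem~\ref{thm:heavy} give $n$ keys on which every $h_{a,b}$ has maximum load at least $\lfloor p/m\rfloor$. On the other hand, when $a\ne0$ no bucket receives more than $\lceil p/m\rceil$ elements of $\F_p$.

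For large $p$, the gap to Knudsen's $\tilde O(n^{1/3})$ remains, as does Zamir's question of whether the expected maximum load can be polynomial in $n$. The proof also suggests a more modest question. The denominator in $(\log2)/3$ comes from the three factors of $K$ in~\eqref{eq:size}, which pay for the size of the step, the number of steps, and the number of translates of the squares.

\begin{openproblem}
Can one of these three factors be saved, raising the constant in the exponent from $(\log2)/3$ to $(\log2)/2$?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{ADMPT}
N.~Alon, M.~Dietzfelbinger, P.~B. Miltersen, E.~Petrank, and G.~Tardos.
Linear hash functions.
\emph{Journal of the ACM}, 46(5):667--683, 1999.

\bibitem{BCKKW}
A.~Bakshi, A.~Conway, H.~Koml\'os, W.~Kuszmaul, and A.~Westover.
Lower bounds for linear hashing via arithmetic Kakeya.
arXiv:2608.24866, 2026.

\bibitem{CW}
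J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences}, 18(2):143--154, 1979.

\bibitem{DHKP}
M.~Dietzfelbinger, T.~Hagerup, J.~Katajainen, and M.~Penttonen.
A reliable randomized algorithm for the closest-pair problem.
\emph{Journal of Algorithms}, 25(1):19--51, 1997.

\bibitem{GR}
B.~Green and I.~Z. Ruzsa.
On the arithmetic Kakeya conjecture of Katz and Tao.
\emph{Periodica Mathematica Hungarica}, 78:135--151, 2019.

\bibitem{HW}
G.~H. Hardy and E.~M. Wright.
\emph{An Introduction to the Theory of Numbers}.
Oxford University Press, sixth edition, 2008.

\bibitem{JKZ}
M.~Jaber, V.~M. Kumar, and D.~Zuckerman.
Linear hashing is optimal.
In \emph{Proceedings of the 57th Annual ACM Symposium on Theory of Computing}, pages 245--255, 2025.

\bibitem{Knudsen}
M.~B.~T. Knudsen.
Linear hashing is awesome.
\emph{SIAM Journal on Computing}, 48(2):736--741, 2019.

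\bibitem{KRS}
S.~V. Konyagin, I.~Z. Ruzsa, and W.~Schlag.
On uniformly distributed dilates of finite integer sequences.
\emph{Journal of Number Theory}, 82(2):165--187, 2000.

\bibitem{MT}
G.~Mockenhaupt and T.~Tao.
Restriction and Kakeya phenomena for finite fields.
\emph{Duke Mathematical Journal}, 121(1):35--74, 2004.

\bibitem{SS}
S.~Saraf and M.~Sudan.
An improved lower bound on the size of Kakeya sets over finite fields.
\emph{Analysis \& PDE}, 1(3):375--379, 2008.

\bibitem{Zamir}
O.~Zamir.
Linear hashing is not that awesome.
arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
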